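\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\def\grm{{\mathfrak m}}\def\grM{{\mathfrak M}}\def\grN{{\mathfrak N}}
\def\grS{{\mathfrak S}}\def\grJ{{\mathfrak J}}
\def\cA{{\mathcal A}}\def\cP{{\mathcal P}}\def\cV{{\mathcal V}}\def\cB{{\mathcal B}}

\begin{document}
\title[Small powers of sums of three cubes]{A short treatment of Waring's problem for small powers of sums of three cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pliego proved that every large integer is a sum of $8$ squares, of $17$ cubes, and of $57$ fourth powers of sums of three positive cubes. We give a shorter proof, in which one application of the circle method covers all three exponents. It also reduces $17$ to $16$ and $57$ to $54$.
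\end{abstract}
\maketitle

\section{Introduction}
Waring's problem asks for the least number $G(k)$ of positive $k$-th powers needed to represent all large integers. Let $\mathscr{C}$ be the set of sums of three positive cubes. We consider the analogous quantity $G_3(k)$, the least $r$ for which
\begin{equation}\label{war}
n=x_1^k+\dots+x_r^k
\end{equation}
has a solution with all $x_i\in\mathscr{C}$ whenever $n$ is large.

The restriction is a serious one, because $\mathscr{C}$ is not known to have positive density. Vaughan \cite{Vau89} showed that it has $\gg X^{11/12-\varepsilon}$ elements up to $X$, and Wooley \cite{Woo} raised the exponent to $0.91709477$. Nevertheless, Pliego \cite{Pli} proved that
$$G_3(2)\le 8,\qquad G_3(3)\le 17,\qquad G_3(4)\le 57.$$
He treats general $k$ in \cite{Pli2}, and sums of four squares in \cite{Pli3}. We know of no other proof of these three bounds. In particular, they are out of reach of the specialisation $x_i=3y_i^3$. Even after the work of Chow and Dietmann \cite{CD}, the bounds available for that approach are $G(6)\le 24$, due to Vaughan and Wooley \cite{VW}, and $G(9)\le 44$ and $G(12)\le 64$, due to Davidson \cite{Dav}. Our purpose is to give a simpler proof of Pliego's theorem. It turns out to yield slightly more.

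\begin{thm}\label{main}
We have $G_3(2)\le 8$, $G_3(3)\le 16$ and $G_3(4)\le 54$.
\end{thm}

Since $3\in\mathscr{C}$, any larger number of summands is then admissible in (\ref{war}) as well.

We keep the starting point of \cite{Pli}. The set $\mathscr{C}$ is closed under multiplication by cubes, and averaging over cubes of primes produces a bilinear sum $W(\alpha)$, of a type studied by Vaughan \cite{Vau89}, which is small on the minor arcs. For $k=2,3$ we pair it with the same mean values as Pliego does. The rest of the argument differs in three ways.

The main change is on the major arcs. In \cite{Pli} two of the three cubes are fixed, and the remaining sum of degree $3k$ is approximated with the help of Weil's bound. This leads to several rounds of pruning, and to families of singular series and integrals indexed by the fixed variables. We instead expand $e(\alpha u^k)$ in linear phases $e(\theta u)$, so that the sum over $u=x_1^3+x_2^3+x_3^3$ factorises. Orthogonality then gives a pointwise bound (Lemma \ref{point}) strong enough to discard all but a bounded number of arcs by their measure alone. On those arcs qualitative equidistribution suffices.

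Secondly, the chain of rational approximations used in \cite{Pli} to estimate $W(\alpha)$ is replaced by one count of lattice points in a parallelogram. This allows a longer average over primes, which saves a variable when $k=3$.

Thirdly, the case $k=4$ no longer needs a circle method argument of its own, nor the tables of exponents for smooth twelfth powers on which that argument rests. The greedy algorithm supplies the required mean value.

Beyond textbook results we quote only two facts about smooth numbers, (\ref{equi}) and (\ref{six}) below. Both are also inputs to \cite{Pli}, and no result of that paper is used.

Section \ref{s2} deals with the minor arcs, and Section \ref{s3} contains the pointwise bound. The singular series and integral are shown to be positive in Sections \ref{s4} and \ref{s5}, and the proof is completed in Section \ref{s6}.

Throughout, $k\in\{2,3,4\}$ and $p$ is a prime. We write $e(x)=e^{2\pi i x}$, $e_q(x)=e(x/q)$ and $T(\mathbf{x})=x_1^3+x_2^3+x_3^3$. Estimates involving $\varepsilon$ hold for each $\varepsilon>0$, with constants depending on $\varepsilon$. Those involving $\delta$ hold for some absolute $\delta>0$. We use freely the divisor bound, and the fact that for fixed $j$ a unit modulo $d$ has $O(d^\varepsilon)$ $j$-th roots. Sets of arcs are regarded as subsets of $\mathbb{R}/\mathbb{Z}$.

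\section{Minor arc estimates}\label{s2}
Fix a sufficiently small $\eta>0$. For large $X$, let $\cA(X)$ be the set of integers in $(X/2,X]$ with no prime factor exceeding $X^\eta$. There is a constant $c>0$ such that, for fixed $q\in\mathbb{N}$, $b\in\mathbb{Z}$ and $\gamma\in[1/2,1]$,
\begin{equation}\label{equi}
\#\{x\in\cA(X):\ x\le\gamma X,\ x\equiv b\ (\mathrm{mod}\ q)\}=c(\gamma-1/2)X/q+o(X)
\end{equation}
(see \cite[Lemma 5.3 and the proof of Lemma 5.4]{Vau89}). In particular $|\cA(X)|\gg X$. By \cite[Theorem 1.2]{Woo},
\begin{equation}\label{six}
\#\{\mathbf{x},\mathbf{y}\in\cA(X)^3:\ T(\mathbf{x})=T(\mathbf{y})\}\ll X^{13/4}.
\end{equation}
Wooley's exponent is a little smaller than $13/4$. We do not need this, and Vaughan's earlier exponent $13/4+\varepsilon$ from \cite{Vau89} would serve equally well.

All our generating functions are normalised as averages. Put
$$h(\alpha;X)=|\cA(X)|^{-3}\sum_{\mathbf{x}\in\cA(X)^3}e\big(\alpha T(\mathbf{x})^k\big),$$
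and define the height of $\alpha$ by
$$Q(\alpha;X)=\min\{q+X^{3k}|q\alpha-a|:\ q\in\mathbb{N},\ a\in\mathbb{Z}\}.$$
A pair attaining the minimum has $(a,q)=1$. Weyl's inequality and the classical major arc estimates \cite[Lemmata 2.4 and 2.8, Theorems 4.1 and 4.2]{Vau} combine to give, for all real $\theta$,
\begin{equation}\label{weyl}
X^{-3}\sum_{1\le u\le 3X^3}e(\theta u^k)\ll X^{\varepsilon-3/2^{k-1}}+Q(\theta;X)^{-1/k}.
\end{equation}

Let $n$ be large, define $P$ by $n=2sP^{3k}$, and choose parameters as follows.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
k&s&M&Y&\Delta\\ \hline
2&4&P^{9/22}&P^{13/22}&1/2\\
3&8&P^{9/22}&P^{13/22}&1\\
4&10&P^{3/11}&P^{8/11}&9/20
\end{array}$$
Thus $Y^3=M^{13/3}$ for $k=2,3$ and $Y^3=M^8$ for $k=4$. In every case
\begin{equation}\label{MY}
MY=P,\qquad Y^3\ge M^{2^{k-1}},\qquad Y^{3k}\ge M^{5k-2}.
\end{equation}
Let $\cP$ be the set of primes in $(M-M/\log M,M]$. The prime number theorem, with its usual error term, gives $|\cP|\gg M(\log M)^{-2}$. Write
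$$Q(\alpha)=Q(\alpha;P),\qquad h(\alpha)=h(\alpha;P),\qquad W(\alpha)=|\cP|^{-1}\sum_{p\in\cP}h(\alpha p^{3k};Y).$$

\begin{lem}\label{lemW}
For all real $\alpha$ we have $|W(\alpha)|^2\ll Y^{1/4+\varepsilon}\big(M^{-1}+Q(\alpha)^{-1/k}\big)$.
\end{lem}

\begin{proof}
Write $Q=Q(\alpha)$, and $D=p_1^{3k}-p_2^{3k}$ for $p_1,p_2\in\cP$. Apply Cauchy's inequality in the variable $u=T(\mathbf{x})$. By (\ref{six}), (\ref{weyl}) and (\ref{MY}),
\begin{align}
|W(\alpha)|^2&\ll Y^{1/4-3}|\cP|^{-2}\sum_{1\le u\le 3Y^3}\Big|\sum_{p\in\cP}e(\alpha p^{3k}u^k)\Big|^2\nonumber\\
&\ll Y^{1/4+\varepsilon}\Big(M^{-1}+M^{-2}\sum_{p_1\ne p_2}Q(\alpha D;Y)^{-1/k}\Big).\label{cauchy}
\end{align}
For $1\le Z\le M^k$, let $E(Z)$ count the pairs $p_1\neq p_2$ with $Q(\alpha D;Y)\le Z$. We claim that
\begin{equation}\label{EZ}
E(Z)\ll M^\varepsilon\big(Z^2M^{3k}Y^{-3k}+M+M^2Z/Q\big).
\end{equation}
For each pair counted there are $r\in\mathbb{N}$ and $b\in\mathbb{Z}$ with $r+Y^{3k}|rD\alpha-b|\le Z$. The integer point $(rD,b)$ therefore lies in the parallelogram
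$$\{(x,y):\ |x|\le ZM^{3k},\ |x\alpha-y|\le ZY^{-3k}\},$$
which has area $4Z^2M^{3k}Y^{-3k}$.

Suppose first that the integer points of the parallelogram are not collinear. By Pick's theorem applied to their convex hull, their number is at most six times this area. Each point arises from $O(M^\varepsilon)$ pairs, because $D$ and $p_1-p_2$ divide the non-zero integer $rD$ and together determine the pair. Hence (\ref{EZ}) holds.

Otherwise the points lie on a line through the origin, so all the fractions $b/(rD)$ equal one reduced fraction $a/q$, with $q\le M^{4k}$. Put $d=(q,D)$. Then $r\ge q/d$, since $q\mid rD$. As $|D|\gg|p_1-p_2|M^{3k-1}$, we obtain
$$Z\ge r\big(1+Y^{3k}|D||\alpha-a/q|\big)\gg\frac{q|p_1-p_2|}{dM}\big(1+P^{3k}|\alpha-a/q|\big)\ge\frac{|p_1-p_2|Q}{dM}.$$
Fix $p_2$ and the divisor $d$ of $q$, in one of $O(M^{1+\varepsilon})$ ways. We have $p_2\nmid d$ because $p_2\nmid D$. So the congruence $p_1^{3k}\equiv p_2^{3k}\pmod d$ confines $p_1$ to $O(M^\varepsilon)$ classes modulo $d$. Since also $|p_1-p_2|\ll dMZ/Q$, there are $O(M^\varepsilon(1+MZ/Q))$ choices for $p_1$. This proves (\ref{EZ}).

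Trivially $E(Z)\le M^2$, so in (\ref{EZ}) we may replace $Z/Q$ by $\min(1,Z/Q)\le(Z/Q)^{1/k}$. Using (\ref{MY}), we deduce that
$$Z^{-1/k}E(Z)\ll M^\varepsilon\big(M^{5k-1}Y^{-3k}+M+M^2Q^{-1/k}\big)\ll M^\varepsilon\big(M+M^2Q^{-1/k}\big).$$
The pairs with $Q(\alpha D;Y)>M^k$ contribute at most $M$ to the last sum in (\ref{cauchy}). Summing over dyadic values of $Z$ accounts for the others and proves the lemma.
\end{proof}

When $k=2,3$ put $\cV=\{0\}$. When $k=4$, let $\cV$ be the set of integers up to $n/\log n$ which are sums of $17$ fourth powers of elements of $\mathscr{C}$. Define
$$V(\alpha)=|\cV|^{-1}\sum_{z\in\cV}e(\alpha z),\qquad R(n)=\int_0^1h(\alpha)^sW(\alpha)^sV(\alpha)^2e(-\alpha n)\,d\alpha.$$
Note that $p^{3k}T(\mathbf{x})^k=T(p\mathbf{x})^k$. So if $R(n)\neq0$, then (\ref{war}) is soluble in $\mathscr{C}$ with $r=2s$ for $k=2,3$, and with $r=2s+34$ for $k=4$. These are the values $8$, $16$ and $54$ of Theorem \ref{main}.

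For $k=2,3$ the next lemma follows from the restriction estimates of Bourgain \cite{Bou} and of Hughes and Wooley \cite[Theorem 4.1]{HW}; we include the short argument. For $k=4$ it is a form of the diminishing ranges method of Hardy and Littlewood.

\begin{lem}\label{mean}
We have $\displaystyle\int_0^1|h(\alpha)|^s|V(\alpha)|^2\,d\alpha\ll P^{-3k+\Delta+\varepsilon}$.
\end{lem}

\begin{proof}
Suppose that $k\le3$. Let $a_u$ count the $\mathbf{x}\in\cA(P)^3$ with $T(\mathbf{x})=u$, so that $\sum a_u^2\ll A$, where $A=P^{13/4}$. At the cost of a power of $\log P$, we may replace $a_u$ by zero unless it lies in a given range $[\mu,2\mu)$. The sum $F(\alpha)=\sum a_ue(\alpha u^k)$ then satisfies $\mu F(0)\ll A$. For $l\ne0$ the equation $u^k-w^k=l$ has $O(P^\varepsilon)$ solutions with $1\le u,w\le 3P^3$, so Cauchy's inequality gives
$$\int_0^1|F(\alpha)|^4d\alpha=\sum_l\Big(\sum_{u^k-w^k=l}a_ua_w\Big)^2\ll P^\varepsilon A^2.$$
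Dividing by $|\cA(P)|^{12}\gg P^{12}$ settles the case $k=2$. For $k=3$, Weyl differencing gives
$$|F(\alpha)|^4\ll P^3\sum_{u,i,j}a_ua_{u+i}a_{u+j}a_{u+i+j}\,e\big(3\alpha ij(2u+i+j)\big).$$
In each non-zero term $2u+i+j>0$. Hence the constant coefficient of the sum comes from $ij=0$, and is $O(A^2)$. Every other coefficient is $O(P^\varepsilon\mu^4)$, by the divisor bound. Multiply by $|F(\alpha)|^4$, whose coefficients are non-negative with sum $F(0)^4$, and integrate. This yields
$$\int_0^1|F(\alpha)|^8d\alpha\ll P^{3+\varepsilon}\big(A^4+\mu^4F(0)^4\big)\ll P^{16+\varepsilon},$$
and dividing by $|\cA(P)|^{24}$ settles the case $k=3$.

Now let $k=4$. Say that $\cB\subset\mathbb{N}$ has gap exponent $\theta\in(0,1)$ if, for all large real $X$, some $b\in\cB$ satisfies $0\le X-b\ll X^\theta$. Such a set has $\gg X^{1-\theta}$ elements up to $X$. If $\cB$ and $\cB'$ have gap exponents $\theta$ and $\theta'$, then $\cB+\cB'$ has gap exponent $\theta\theta'$. Indeed, approximate $X-X^\theta$ by $b\in\cB$, and then approximate $X-b\asymp X^\theta$ by an element of $\cB'$.

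The cubes have gap exponent $2/3$, so $\mathscr{C}$ has gap exponent $8/27$. The fourth powers of its elements thus have gap exponent $3/4+2/27=89/108$. Since $(89/108)^{17}=0.03727\ldots<3/80$, we get $|\cV|\gg n^{1-3/80}\gg P^{12-9/20}$. The lemma follows, because $|h(\alpha)|\le1$ and $\int_0^1|V(\alpha)|^2d\alpha=|\cV|^{-1}$.
\end{proof}

Let the major arcs $\grM$ consist of the $\alpha$ with $Q(\alpha)\le M^k$, and let $\grm$ be their complement.

\begin{prop}\label{minor}
We have $\displaystyle\int_{\grm}|h(\alpha)W(\alpha)|^s|V(\alpha)|^2\,d\alpha\ll P^{-3k-\delta}$.
\end{prop}

\begin{proof}
On $\grm$, Lemma \ref{lemW} gives $|W(\alpha)|^s\ll P^\varepsilon(Y^{1/4}/M)^{s/2}=P^{\varepsilon-\kappa}$, where $\kappa=23/44$, $23/22$, $5/11$ for $k=2,3,4$ respectively. In each case $\kappa>\Delta$, so Lemma \ref{mean} completes the proof.
\end{proof}

\section{Exponential sums over the major arcs}\label{s3}
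The following bound rests on the classical device of separating variables by Fourier expansion. It uses nothing about $\cA(X)$ except that it has positive density in $(X/2,X]$.

\begin{lem}\label{point}
Let $\alpha=a/q+\beta$ with $(a,q)=1$, and put $Q=q(1+X^{3k}|\beta|)$. Then
$$h(\alpha;X)\ll Q^{\varepsilon-1/k}(1+Q/X).$$
\end{lem}

\begin{proof}
Put $\lambda=1+X^{3k}|\beta|$, so that $Q=q\lambda$. Fix a smooth function $\omega$, supported in $[1/4,4]$ and equal to $1$ on $[3/8,3]$, and write
$$c_b=q^{-1}\sum_{u=1}^qe_q(au^k-bu),\qquad I(\xi)=\int_{\mathbb{R}}\omega(t)e(\beta X^{3k}t^k-\xi t)\,dt.$$
Hua's estimate \cite[Theorem 7.1]{Vau} gives $c_b\ll q^{\varepsilon-1/k}$, uniformly in $b$. The second derivative test gives $I(\xi)\ll\lambda^{-1/2}$. When $|\xi|$ exceeds a large multiple of $\lambda$, two integrations by parts give $I(\xi)\ll\xi^{-2}$. Hence
$$I(\xi)\ll\lambda^{-1/k}(1+\xi^2/\lambda^2)^{-1}\qquad(\xi\in\mathbb{R}).$$
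By Fourier inversion, every integer $u\in[3X^3/8,3X^3]$ satisfies
$$e(\alpha u^k)=\sum_{b=1}^qc_b\int_{\mathbb{R}}I(\xi)e\big((b/q+\xi X^{-3})u\big)\,d\xi.$$
Take $u=T(\mathbf{x})$ and average over $\mathbf{x}$. With $g(\theta)=|\cA(X)|^{-1}\sum_{x\in\cA(X)}e(\theta x^3)$, we obtain
$$h(\alpha;X)=\sum_{b=1}^qc_b\int_{\mathbb{R}}I(\xi)\,g(b/q+\xi X^{-3})^3\,d\xi.$$
Split $g=\sum_{d\mid q}g_d$ according to the value $d=(x,q)$. Then $g_d\ll1/d$, so H\"older's inequality gives $|g|^3\ll q^\varepsilon\sum_{d\mid q}d^{-1}|g_d|^2$. Therefore
\begin{equation}\label{hK}
h(\alpha;X)\ll Q^{\varepsilon-1/k}\sum_{d\mid q}\frac{K_d}{d},\qquad\text{where}\quad K_d=\sum_{b=1}^q\int_{\mathbb{R}}\frac{|g_d(b/q+\xi X^{-3})|^2}{1+\xi^2/\lambda^2}\,d\xi.
\end{equation}

The Fourier transform of $(1+\xi^2/\lambda^2)^{-1}$ is $\pi\lambda e^{-2\pi\lambda|t|}$, and $|x^3-y^3|\ge\frac34X^2|x-y|$ for $x,y\in(X/2,X]$. Expanding the square thus gives
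$$K_d\ll QX^{-2}\sum_{x,y}e^{-\lambda|x-y|/X},$$
where $x,y\in(X/2,X]$ satisfy $(x,q)=(y,q)=d$ and $x^3\equiv y^3\pmod q$. There are at most $X/d$ values of $x$. Put $q'=q/(q,d^3)$, which divides $q/d$. Then $x/d$ and $y/d$ are units modulo $q'$ with the same cube. Given $x$, it follows that $y$ lies in $O(q^\varepsilon)$ classes to the modulus $dq'\ge q/d^2$. Summing a geometric series in each class, we find that
$$K_d\ll QX^{-2}\cdot\frac Xd\cdot q^\varepsilon\Big(1+\frac{Xd^2}{q\lambda}\Big)\ll q^\varepsilon d\,(1+Q/X).$$
The lemma now follows from (\ref{hK}).
\end{proof}

We need asymptotic information only at bounded height. Define
$$S(q,a)=q^{-3}\sum_{\mathbf{x}\ \mathrm{mod}\ q}e_q\big(aT(\mathbf{x})^k\big),\qquad v(\xi)=8\int_{[1/2,1]^3}e\big(\xi T(\mathbf{t})^k\big)\,d\mathbf{t}.$$

\begin{lem}\label{limit}
Fix $B\ge1$. Uniformly for $\alpha=a/q+\xi P^{-3k}$ with $(a,q)=1$, $q\le B$ and $|\xi|\le B$, both $h(\alpha)$ and $W(\alpha)$ equal $S(q,a)v(\xi)+o(1)$ as $n\to\infty$. Moreover, for all coprime $a,q$ and all real $\xi$,
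\begin{equation}\label{Sv}
S(q,a)\ll q^{\varepsilon-1/k},\qquad v(\xi)\ll(1+|\xi|)^{\varepsilon-1/k}.
\end{equation}
\end{lem}

\begin{proof}
Sort $\mathbf{x}$ into classes modulo $q$, and apply (\ref{equi}) and partial summation in each coordinate. This gives
\begin{equation}\label{lim}
h(a/q+\xi X^{-3k};X)=S(q,a)v(\xi)+o(1)\qquad(X\to\infty),
\end{equation}
uniformly for bounded $q$ and $\xi$, which is the assertion about $h(\alpha)$. For $p\in\cP$ it shows that
$$h(\alpha p^{3k};Y)=S(q,ap^{3k})\,v\big(\xi(p/M)^{3k}\big)+o(1).$$
Here $p/M\to1$. Also $p\nmid q$ for large $n$, so the substitution $\mathbf{x}\mapsto p\mathbf{x}$ gives $S(q,ap^{3k})=S(q,a)$. The assertion about $W(\alpha)$ follows. To obtain (\ref{Sv}), let $X\to\infty$ in Lemma \ref{point} and use (\ref{lim}), first with $\xi=0$ and then with $q=1$.
\end{proof}

\section{The singular series}\label{s4}
For $m\in\mathbb{Z}$ put
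$$A_m(q)=\sum_{\substack{a=1\\(a,q)=1}}^qS(q,a)^{2s}e_q(-am),\qquad\grS(m)=\sum_{q=1}^\infty A_m(q).$$
Since $2s\ge4k$, it follows from (\ref{Sv}) that $A_m(q)\ll q^{-2}$, uniformly in $m$.

\begin{lem}\label{series}
We have $1\ll\grS(m)\ll1$, uniformly in $m$.
\end{lem}

\begin{proof}
The function $A_m$ is multiplicative, so $\grS(m)=\prod_p\sigma(p)$, where
$$\sigma(p)=\sum_{l\ge0}A_m(p^l)=1+O(p^{-2}).$$
It therefore suffices to bound each $\sigma(p)$ below by a positive number independent of $m$. By orthogonality, $\sigma(p)=\lim_{l\to\infty}p^{-l(6s-1)}N(p^l)$, where $N(p^l)$ counts the solutions modulo $p^l$ of
\begin{equation}\label{local}
T(\mathbf{x}_1)^k+\dots+T(\mathbf{x}_{2s})^k=m.
\end{equation}
We claim that (\ref{local}) has a solution over $\mathbb{Z}_p$ with $\mathbf{x}_1=(x,0,0)$ and $x$ a unit. At such a solution the derivative with respect to $x$ has valuation $\tau$, where $p^\tau\,\|\,3k$. By Hensel's lemma, the other $6s-1$ coordinates may then be varied freely in their classes modulo $p^{2\tau+1}$. Hence $\sigma(p)\ge p^{-(2\tau+1)(6s-1)}$, as required.

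To prove the claim, let $q_p=p$ for $p\ge5$. For $k=2,3,4$ respectively, let $q_2=8,2,16$ and $q_3=9,27,9$. Every element of $1+q_p\mathbb{Z}_p$ is the $3k$-th power of a unit. So it is enough to write $m-1$ modulo $q_p$ as a sum of $2s-1$ values $T(\mathbf{x})^k$ with $\mathbf{x}\in\mathbb{Z}^3$.

For $p\ge5$ this is possible because, by the Cauchy--Davenport theorem, every residue is a sum of $k$ $k$-th powers and every residue is a sum of three cubes. For $p=2$ the values $0$ and $1$ suffice, as $q_2\le2s$. For $p=3$ use the values $0$, $1$ and $2^k$. At most $4$, $9$, $8$ non-zero terms are needed for $k=2,3,4$ respectively.
\end{proof}

\section{The singular integral}\label{s5}
By (\ref{Sv}) we have $v(\xi)^{2s}\ll(1+|\xi|)^{-2}$. Hence the integral
$$\grJ=\int_{\mathbb{R}}v(\xi)^{2s}e(-2s\xi)\,d\xi$$
converges absolutely. It depends only on $k$.

\begin{lem}\label{integral}
We have $\grJ>0$.
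\end{lem}

\begin{proof}
Let $\mathbf{t}$ be uniformly distributed on $[1/2,1]^3$. By Fourier inversion, the sum of $2s$ independent copies of $T(\mathbf{t})^k$ has a continuous density, whose value at $2s$ is $\grJ$. The function $T^k$ takes the value $1$, with non-zero gradient, at the interior point $3^{-1/3}(1,1,1)$. So the density of $T(\mathbf{t})^k$ is bounded away from zero near $1$, and its $2s$-fold convolution is bounded away from zero near $2s$.
\end{proof}

\section{Major arc contribution}\label{s6}
We first combine our two pointwise estimates.

\begin{lem}\label{prune}
For $\alpha\in\grM$ we have $|h(\alpha)W(\alpha)|^s\ll Q(\alpha)^{-2-\delta}$.
\end{lem}

\begin{proof}
Write $Q=Q(\alpha)=q+P^{3k}|q\alpha-a|$, where $(a,q)=1$. As $Q\le M^k$, Lemmata \ref{point} and \ref{lemW} give
\begin{equation}\label{both}
h(\alpha)\ll Q^{\varepsilon-1/k}(1+Q/P),\qquad|W(\alpha)|^2\ll Y^{1/4+\varepsilon}Q^{-1/k}.
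\end{equation}

Let $k=2$. Then $Q\le M^2<P$, so $|h(\alpha)|^4\ll Q^{\varepsilon-2}$, and we need only show that $W(\alpha)\ll Q^{-\delta}$. If $Q>M/2$, this holds because (\ref{both}) gives $|W(\alpha)|^2\ll P^{\varepsilon-5/88}$. If $Q\le M/2$, then $Q\le Y$ and no $p\in\cP$ divides $q$. Lemma \ref{point}, applied with the fraction $ap^6/q$, then gives $h(\alpha p^6;Y)\ll Q^{\varepsilon-1/2}$ for each $p\in\cP$, which suffices.

Let $k=3$ or $4$. If $Q\le P$, the bound for $h(\alpha)$ is enough, since $s>2k$ and $|W(\alpha)|\le1$. If $P<Q\le M^k$, then (\ref{both}) gives
$$Q^2|h(\alpha)W(\alpha)|^s\ll\begin{cases}
P^{\varepsilon-8}Q^6Y\le P^{\varepsilon-1/22}&\text{for }k=3,\\
P^{\varepsilon-10}Q^{33/4}Y^{5/4}\le P^{\varepsilon-1/11}&\text{for }k=4.
\end{cases}$$
Both bounds are $O(Q^{-\delta})$.
\end{proof}

\begin{prop}\label{major}
As $n\to\infty$, we have
$$P^{3k}\int_{\grM}h(\alpha)^sW(\alpha)^sV(\alpha)^2e(-\alpha n)\,d\alpha=\frac{\grJ}{|\cV|^2}\sum_{z_1,z_2\in\cV}\grS(n-z_1-z_2)+o(1).$$
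\end{prop}

\begin{proof}
Fix $B\ge1$. Let $\grN$ be the union of the arcs $|\alpha-a/q|\le BP^{-3k}$ with $1\le a\le q\le B$ and $(a,q)=1$. For large $n$ these arcs are disjoint and lie in $\grM$, and $Q(\alpha)>B$ outside them. The set where $Q(\alpha)\le Z$ has measure at most $2Z^2P^{-3k}$. Lemma \ref{prune} and a dyadic summation therefore show that $\grM\setminus\grN$ contributes $O(B^{-\delta})$ to the left hand side.

On $\grN$, expand $V(\alpha)^2e(-\alpha n)$ as the average of $e(-\alpha m)$ over $m=n-z_1-z_2$ with $z_1,z_2\in\cV$. Uniformly in $z_1$ and $z_2$ we have $mP^{-3k}=2s+o(1)$. So Lemma \ref{limit} gives
\begin{align*}
P^{3k}\int_{\grN}h(\alpha)^sW(\alpha)^se(-\alpha m)\,d\alpha&=\sum_{q\le B}A_m(q)\int_{-B}^Bv(\xi)^{2s}e(-2s\xi)\,d\xi+o(1)\\
&=\grS(m)\grJ+O(B^{-1})+o(1).
\end{align*}
The constants in the $O$-terms do not depend on $B$. The proposition follows on letting first $n$ and then $B$ tend to infinity.
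\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{minor} and \ref{major}, together with Lemmata \ref{series} and \ref{integral}, give $R(n)\gg P^{-3k}$ for all large $n$. As noted after the definition of $R(n)$, every large integer is therefore a sum of $8$ squares, of $16$ cubes, and of $54$ fourth powers of elements of $\mathscr{C}$.
\end{proof}

\end{document}
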